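\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\def\P{\mathbb P}
\def\fq{\mathbb F_q}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\gp{\mathfrak p}
\def\bn{\mathbf n}
\def\bN{\mathbf N}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pic}{Pic}
\begin{document}
\title[Optimal quotients of the Suzuki curve]{Optimal quotients of the Suzuki curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $q$ be a large odd power of $2$. We show that the quotients of the Suzuki curve by groups of bounded order are characterized by two inequalities involving only the genus and the number of $\fq$-rational points. In particular these quotients are optimal curves.
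\end{abstract}
\maketitle

\noindent{\bf \S0.} In what follows $q_0=2^s$ and $q=2q_0^2$. Curves over $\fq$ are smooth, projective and geometrically irreducible. A curve of genus $g$ is {\it optimal} if it has the largest possible number $N_q(g)$ of rational points.

The Suzuki curve $\cS$ is the smooth model of
$$
y^q-y=x^{q_0}(x^q-x).
$$
It is optimal, and its automorphism group is $Sz(q)$ \cite{hs}. Torres \cite[Thm.~1]{to} (see also \cite{ft}) proved:
\begin{itemize}
\item[(T)] {\it a curve over $\fq$ of genus $q_0(q-1)$ with $q^2+1$ rational points is $\fq$-isomorphic to $\cS$.}
\end{itemize}
This is restated in terms of Ihara's bound in \cite{ahm}. The analogue for the Ree curve is due to Tafazolian \cite{ta}. Ma and Wang \cite{mw} showed that maximal curves of large genus are Galois quotients of the Hermitian curve. In all these results the hypotheses determine the zeta function from the outset.

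The quotients $\cS/H$, $H\le Sz(q)$, were studied by Giulietti, Korchm\'aros and Torres. A quotient of genus $g$ has $q+1+2q_0g$ rational points \cite[Prop.~3.1]{gkt}. If $H\ne1$, the explicit formulae \cite{se} neither recover the zeta function from this number nor show that it is optimal. For $H$ of bounded order, Ihara's bound \cite{ih} leaves room for about $(q_0(q-1)-g)/2$ more points.

We show that, for large $q$, the two equalities in (T) can be replaced by inequalities. Nothing is assumed about the zeta function or the automorphisms.

\begin{theorem}\label{thm1}
For each real $c\ge1$ there is a number $q(c)$ with the following property. Let $q\ge q(c)$, and let $X$ be a curve over $\fq$ of genus $g$ such that
\begin{enumerate}
\item $g\ge q^{3/2}/c$;
\item $\#X(\fq)\ge(2q_0-c)g$.
\end{enumerate}
Then $X$ is $\fq$-isomorphic to $\cS/H$ for a subgroup $H$ of $Sz(q)$. In particular $\#X(\fq)=q+1+2q_0g$.
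\end{theorem}

This gives the best possible genus hypothesis in (T) for large $q$, and exact values of $N_q(g)$.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item For large $q$, a curve over $\fq$ of genus $g>q_0(q-2)/2$ with at least $2q_0g$ rational points is $\fq$-isomorphic to $\cS$. This is false for $g=q_0(q-2)/2$.
\item Let $q\ge q(c)$ and $g\ge q^{3/2}/c$. If some $\cS/H$ has genus $g$, then $N_q(g)=q+1+2q_0g$, and the optimal curves of genus $g$ are exactly the quotients of that genus. Otherwise $N_q(g)<(2q_0-c)g$.
\item For each fixed integer $v\ge0$ and all large $q$,
$$
N_q\bigl(q_0(q/2^v-1)\bigr)=q^2/2^v+1.
$$
\end{enumerate}
\end{theorem}

The linear system $|(q+2q_0+1)P_0|$ of \cite{to} is not available here, and the first task is to find any function of degree $O(q)$ on $X$. We do this in \S2, with a vector bundle form of the method of St\"ohr and Voloch \cite{sv}. In \S\S3--4 we show that these functions define a threefold covered by rational curves, and in \S5 we use it to build the cover $\cS\to X$. The last step appeals to (T).

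The use of heights to control tangent maps and Taylor coefficients in \S3 parallels the treatment of a surface containing a maximal curve in \cite[\S\S9--13]{mw}. The chains in \S4 are modelled on the Bott--Samelson varieties used in \cite{osww} to recognize flag varieties.
\medskip

\noindent{\bf \S1. A lemma on the number of points.} Suppose that Theorem \ref{thm1} fails for some $c$. Take a sequence of counterexamples with $q\to\infty$, and a non-principal ultrafilter. From now on $q$, $X$ and all objects on $X$ stand for sequences, and assertions about them are meant for almost all indices. An integer is {\it finite} if it is bounded along the ultrafilter, and {\it infinite} otherwise. The symbols $O$, $o$, $\sim$, $\asymp$ are understood in the same way.

Let $k$ and $K$ be the ultraproducts of the fields $\overline{\mathbb F}_q$ and $\overline{\mathbb F}_q(X)$. Notions of field theory, and varieties over the algebraically closed field $k$, have their ordinary meaning. We write $\hgt$ for the Weil height on $\P^n(\bar K)$. For a $K$-point this is the degree of the pull-back of $\cO(1)$ to $X$. If $e$ is a power of $2$, then $K^e$ is the field of $e$th powers, and likewise for subfields of $K$. Put
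$$
r=2q_0,\quad d=q+r+1,\quad \kappa=2g-2,\quad N_i=\#X(\mathbb F_{q^i}),\quad N=N_1 .
$$
Let $\omega$ be the canonical bundle and $F$ the Frobenius morphism of $X$. We have
$$
\phi(f):=f\circ F=\tilde f^{\,q},
$$
where $f\mapsto\tilde f$ is an automorphism of $K$ preserving $k$ and degrees. On $X\times X$ let $\Delta$ be the diagonal, $\Gamma=\{(P,FP)\}$ and $\Gamma'=\{(FP,P)\}$. Both graphs meet $\Delta$ transversally, at the $N$ rational points.

There are real numbers $a_1,\dots,a_g$ with $|a_i|\le2\sqrt q$ such that
$$
N=q+1+\sum a_i,\qquad N_2=q^2+1-\sum(a_i^2-2q),
$$
and $N_3=q^3+1+\sum(a_i^3-3qa_i)$. Hence
\begin{equation}\label{eq1}
\sum(a_i-r)^2=q^2+1-N_2-2r(N-d-q_0\kappa).
\end{equation}

\begin{lemma}\label{lem1}
If $g\ge q^{3/2}/c$ and $N\ge(1-o(1))rg$, then $N\sim q_0\kappa$ and $N\le(1+o(1))q^2$. In particular $\kappa\asymp r^3$ and $N\asymp r^4$.
\end{lemma}
\begin{proof}
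By (\ref{eq1}), $\sum(a_i-r)^2=o(r^2g)$. Hence $N\sim rg$, and $0\le N_3=q^3-(1+o(1))qrg$.
\end{proof}

A non-constant $f\in K$ agrees with $\phi(f)$ at the rational points, so
\begin{equation}\label{eq2}
\deg f\ge N/(q+1).
\end{equation}
Our main object is
$$
E=\{f\in K:\ \deg f=O(q)\}.
$$
It is a field. It is algebraically closed in $K$, since the poles of a root of a monic polynomial are bounded by those of the coefficients. By (\ref{eq2}), each non-constant element of $E$ has the form $x^{2^i}$, with $i$ finite and $x\in E$ separating.
\medskip

\noindent{\bf \S2. Functions of small degree.} We need two lemmas on vector bundles.

\begin{lemma}\label{lem2}
Let $V$ be a vector bundle on $X$ of rank $n$, generated by a space of sections $W$. For finite $M$ and any point $P$, the image of $W$ in $V/\mathfrak m_P^MV$ has dimension at most $n+(1+o(1))\,q\deg V/N$.
\end{lemma}
\begin{proof}
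The kernel $\cK_0$ of $W\otimes\cO\to F^*V$ has corank $n$ and degree $-q\deg V$. Its local sections are sections of ${\rm pr}_2^*V$ vanishing on $\Gamma$. Let $\cK_j$ consist of those which also vanish on $j\Delta$. Then $\cK_j/\cK_{j+1}$ embeds in $V\otimes\omega^j(-R)$, where $R$ is the sum of the rational points.

Subsheaves of $V$ have degree at most $\deg V$, because $V$ is globally generated. Also $\deg\cK_M\le0$. So the rank $\rho$ of $\cK_0/\cK_M$ satisfies
$$
-q\deg V\le M\deg V-\rho(N-M\kappa).
$$
The dimension in question is at most $n+\rho$ for general $P$, and by semicontinuity for every $P$.
\end{proof}

\begin{lemma}\label{lem3}
Let $\cM$ be a vector bundle of rank $m$ such that $H^0(\cM\otimes L)\ne0$ for general $L\in\Pic^{g-1+e}(X)$. Then $\cM$ has a non-zero subbundle of slope at least $-e-m$.
\end{lemma}
\begin{proof}
Let $\cE_L\subseteq\cM$ be the subbundle generically spanned by $H^0(\cM\otimes L)$. Its rank for general $L$ is a non-decreasing function of $\deg L$. So it takes the same positive value in degrees $n$ and $n+1$, for some $n<g-1+e+m$. For general $L$ of degree $n$ and general points $P,Q$ we then have $\cE_L=\cE_{L(P)}=\cE_{L(P-Q)}$. Iterating, we see that $\cE=\cE_L$ does not depend on the general $L$.

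We finish with the usual deformation argument (cf.\ \cite{gl}). As $L$ is general, the sections of $\cE\otimes L$ extend to all first order deformations of $L$. By Serre duality the pairing
$$
H^0(\cE\otimes L)\times{\rm Hom}(\cE\otimes L,\omega)\to H^0(\omega)
$$
is therefore zero. But $\cE\otimes L$ is generically spanned by its sections. Hence $H^1(\cE\otimes L)=0$ and $\chi(\cE\otimes L)>0$.
\end{proof}

Fix a point $Q\in X$ with local parameter $u$, and put $t=u^q$. Then $k[[u]]$ is free of rank $q$ over $k[[t]]$, which is the completed local ring at $FQ$. For subspaces $U\subseteq k[[t]]^n$ and $U'\subseteq k[[t]]^{n'}$, let $UU'\subseteq k[[t]]^{nn'}$ be the $k$-span of the tensor products of their elements. Let $\dim_MU$ be the dimension of the image of $U$ modulo $t^M$. By trivializing a line bundle $L$ at $Q$ we view $H^0(L)$ inside $k[[u]]=k[[t]]^q$.

\begin{claim}\label{cl1}
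There is a finite $b\ge1$ with the following property. Let $j$, $M$ and $e_1,\dots,e_j\ge2$ be finite, and let $W_i=H^0(L_i)$ with $L_i$ general of degree $g-1+e_iq$ (repetitions are allowed). Then
$$
\dim_M(W_1\cdots W_j)\le b\,(e_1+\dots+e_j)\,q^j .
$$
\end{claim}
\begin{proof}
The divisor $A=\Gamma+r\Delta+\Gamma'$ has degree $d$ over each factor. Hypothesis (2) of the theorem gives
$$
A^2=4r(N-q_0\kappa)+2N_2\ge-O(q^2).
$$
Let $G_i$ be the image of $W_i\otimes\cO\to{\rm pr}_{1*}({\rm pr}_2^*L_i|_A)$. As $L_i$ is general, $\dim W_i=e_iq$ and $R^1{\rm pr}_{1*}({\rm pr}_2^*L_i(-A))$ is a torsion sheaf. So $G_i$ has rank $d$, and Riemann--Roch on $X\times X$ gives
$$
\deg G_i\le e_iqd-A^2/2 .
$$
Since $\Gamma'\le A$, the map $W_i\otimes\cO\to F_*L_i$ factors through $G_i$. Now apply Lemma \ref{lem2} to $G_1\otimes\dots\otimes G_j$ at $FQ$, and use $d\sim q$ and $N\asymp q^2$.
\end{proof}

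From this linear growth we extract scalar power series. Fix a finite integer $m>48b^2$.

\begin{claim}\label{cl2}
There are finite $j$ and $J$ with the following property. For each finite $M\ge J$ there are $\lambda_1,\dots,\lambda_m\in k[t]/(t^M)$, linearly independent modulo $t^J$, such that
$$
H^0(L)^m\to k[u]/(u^{Mq}),\qquad (f_i)\mapsto\sum f_i\lambda_i ,
$$
is not injective for general $L$ of degree $g-1+jq$.
\end{claim}
\begin{proof}
Let $W$ be the space of sections of a general line bundle of degree $g-1+2q$. It maps bijectively to $(k[t]/(t^2))^q$. So its $j$-fold product $W^j$ maps onto $(k[t]/(t^{j+1}))^{q^j}$. Let $h_j$ be the supremum, over finite $M$, of the limit of $q^{-j}\dim_MW^j$ along the ultrafilter. By Claim \ref{cl1}, $h_j\le2bj$. Hence there is a finite $j\ge\max(40,4m)$ with
$$
h_{2j}\le2h_j+j/2 .
$$
Put $U=W^j$ and $n=q^j$, and choose a finite $J$ with $\dim_JU\ge(h_j-1)n$. After a change of basis of $k[[t]]^n$ we may assume that $t^jk^n\subseteq U$.

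Let $M\ge J$, and let $U_M$ be the image of $U$ modulo $t^M$. Let $I$ be the space of $n\times n$ matrices over $k[t]/(t^M)$ whose rows and columns all lie in $U_M$. The space $UU$ contains $t^j(U\otimes k^n+k^n\otimes U)$ and maps onto $(k[t]/(t^j))^{n^2}$. Therefore
$$
2n\dim U_M-\dim I\le\dim_{M+j}(UU)-jn^2\le(h_{2j}+1-j)n^2 ,
$$
and so $\dim I\ge(j/2-3)n^2$.

Let $S$ be any set of at most $n/(16b)$ indices, and let $U_S\subseteq U_M$ consist of the vectors whose coordinates in $S$ vanish. We have $\dim U_M\le2bjn$. So the matrices of $I$ whose columns in $S$ vanish form a subspace of codimension at most $jn^2/8$. Their rows lie in $U_S$, whence $\dim U_S\ge(3j/8-3)n$. Since $\dim_MU-\dim_JU\le2n$, we get $\dim_JU_S\ge jn/4$. Thus, for some index $i\notin S$, the $i$th coordinates of the vectors of $U_S$ form a space $\Lambda\subseteq k[t]/(t^M)$ with $\dim_J\Lambda\ge j/4\ge m$.

Start with $S=\emptyset$ and adjoin such indices one at a time. This yields at least $n/(16b)$ spaces $\Lambda_1,\Lambda_2,\dots$. Let $W'=H^0(L)$, with $L$ general of degree $g-1+jq$. Filter $UW'$ modulo $t^M$ by the vanishing of the successive blocks of coordinates. By Claim \ref{cl1},
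$$
\sum_l\dim_M(\Lambda_lW')\le\dim_M(UW')\le3bjnq .
$$
So for some $l$ we have $\dim_M(\Lambda_lW')\le48b^2jq<m\dim W'$. Take the $\lambda_i$ in this $\Lambda_l$.
\end{proof}

\begin{lemma}\label{lem4}
The field $E$ has transcendence degree at least two over $k$.
\end{lemma}
\begin{proof}
Suppose not. Then we can choose $Q$ so that each non-zero element of $E$ has finite order at $Q$. This is clear if $E=k$. Otherwise $E$ is algebraic over $k(x)$ for a separating $x\in E$, and we take $Q$ so that $x-x(Q)$ is a local parameter.

Apply Claim \ref{cl2} with $M=J+mj+2$. Let $\cM$ be the kernel of the map $\cO^m\to\cO/\mathfrak m_Q^{Mq}$ given by the $\lambda_i$. By Lemma \ref{lem3}, it has a subbundle $\cE\ne0$ of degree at least $-e$, where $e=m(jq+m)$. The saturation of $\cE$ in $\cO^m$ has degree between $-e$ and $0$, and $\cE$ has colength at most $e$ in it. The ratios of the Pl\"ucker coordinates of the saturation lie in $E$. So it contains a non-zero vector $(f_i)\in E^m$ which is regular at $Q$, and
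$$
{\rm ord}_Q\sum f_i\lambda_i\ge Mq-e>Jq .
$$
On the other hand $\sum f_i\lambda_i=\sum_lg_lt^l$, where the $g_l$ are $k$-linear combinations of the $f_i$. As the $\lambda_i$ are independent modulo $t^J$, the first non-zero $g_l$ has $l<J$. Its order at $Q$ is finite, so the sum has order less than $Jq$. This is a contradiction.
\end{proof}

From now on we use only the conclusions of Lemmas \ref{lem1} and \ref{lem4}.
\medskip

\noindent{\bf \S3. The curve $C$.} Fix a separating $x\in E$. Write $f^{[i]}$ for the Hasse derivatives with respect to $x$, and $f'=f^{[1]}$. We view $\Phi=\sum a_i\otimes f_i\in K\otimes_kE$ as the function $\sum a_i(P)f_i(Q)$ on $X\times X$. Let $\gp$ be the ideal of those $\Phi$ which vanish to infinite order along $\Delta$. It is the kernel of Taylor expansion, with values in the ordinary power series ring over $K$. So it is prime, and it stays prime over $\bar K$.

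If all $a_i$ lie in $K^{q_0}$, then $\Phi\in\gp$ if and only if $\sum a_if_i=0$. In that case we call $\Phi$ a {\it relation}.

\begin{claim}\label{cl3}
The ideal $\gp$ is spanned by relations with coefficients in $E^{q_0}$. Every $\Phi\in\gp$ satisfies $\sum a_i\phi(f_i)=0$.
\end{claim}
\begin{proof}
A finite-dimensional subspace $W\subseteq E$ is a linear system of degree $O(q)$. Let $\epsilon_0<\epsilon_1<\dots$ be its orders \cite[\S1]{sv}. If they are all finite, then $\gp\cap(K\otimes W)=0$. Otherwise let $\epsilon_n$ be the first infinite one. Choose $f_0,\dots,f_{n-1}\in W$ with $\det(f_l^{[\epsilon_i]})_{i,l<n}\ne0$. Then $\gp\cap(K\otimes W)$ is spanned by the determinants
$$
\Phi_f=\det\begin{pmatrix}f_l^{[\epsilon_i]}(P)&f^{[\epsilon_i]}(P)\\ f_l(Q)&f(Q)\end{pmatrix}_{i,l<n},\qquad f\in W.
$$
Each $\Phi_f$ gives a section of a product line bundle, of degree $O(r^3)$ in $P$ and $O(q)$ in $Q$, which vanishes on $\epsilon_n\Delta$. On $\Gamma$ this bundle has degree $O(r^4)$, which is less than $\epsilon_nN$. So $\Phi_f$ vanishes on $\Gamma$, and the second assertion follows.

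For suitable $f$ the order of $\Phi_f$ along $\Delta$ is exactly $\epsilon_n$. Intersecting its divisor with $\Delta$ gives $N-\epsilon_n\kappa\le O(r^3)$. By the $p$-adic criterion \cite[Cor.~1.9]{sv}, the largest power of $2$ not exceeding $\epsilon_n$ is an order, so it equals $\epsilon_n$. Hence $\epsilon_n\ge q_0$.

Taylor expansion identifies $K\otimes_{K^{q_0}}K$ with $K[t]/(t^{q_0})$. Thus $f_0,\dots,f_{n-1}$ is a basis of the $K^{q_0}$-span of $W$. The coordinates of $f$ in this basis are ratios of minors of $\Phi_f$. They have degree $O(r^3)$, so they lie in $E^{q_0}$.
\end{proof}

Let $D\subseteq E^{q_0}$ be the field of definition of $\gp$. It is generated over $k$ by the coefficients of the relations of minimal support, normalized so that one coefficient is $1$. It is stable under $f\mapsto\tilde f$, and the extension $ED/D$ is regular.

Let $f\in E$ be non-constant, and let $g_1,\dots,g_l\in E$ be linearly independent over $D(f)$. Apply Lemma \ref{lem2} to the span of the $f^ig_1,\dots,f^ig_l$ with $i\le n$, for large finite $n$. We find
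\begin{equation}\label{eq3}
[ED:D(f)]\le(1+o(1))\,q\deg f/N .
\end{equation}
So $EE^{q_0}$ is a function field in one variable over $E^{q_0}$. Using this three times, $E$ lies in a finitely generated extension of $E^{q_0^3}$ of transcendence degree at most $3$. The orders of a linear system of degree $O(q)$ are less than $q_0^3$, so $E$ is linearly disjoint from $K^{q_0^3}$ over $k$. Therefore $E$ is the function field of a smooth variety $Y$ over $k$ with $2\le\dim Y\le3$.

Let $\Omega$ be the algebraic closure of $E^{q_0}$, and $C$ the smooth projective curve over $\Omega$ with function field $\Omega E$. It is the normalization of a curve in a projective model of $Y_\Omega$. Elements of $\Omega$ have height $O(r^3)$, so $\phi(x)\notin\Omega$ by (\ref{eq2}). By Claim \ref{cl3}, $\phi|_E$ extends to an $\Omega$-embedding
$$
\sigma:\Omega E\to\bar K .
$$
We regard $\sigma$ as a point $p\in C(\bar K)$, generic over $\Omega$.

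The comparisons in Weil's height machine for $C$ come from finitely many polynomial identities over $\Omega$, so at $p$ they hold up to $O(r^3)$. Dividing by $N$ and passing to the limit, we get a homomorphism $\Pic(C)\to\mathbb R$. It is non-negative on ample classes, and so it is a multiple of the degree. Thus there is a real $\lambda$ with
\begin{equation}\label{eq4}
\hgt\psi(p)=\lambda N\deg\psi+o(N)\qquad\text{for every }\psi:C\to\P^n_\Omega ,
\end{equation}
where $\deg\psi=\deg\psi^*\cO(1)$. By (\ref{eq3}), $\lambda\ge1$.

Raising to the $r$th power maps $\bar EE^{q_0}$ onto $\Omega E^q=\sigma(\Omega E)$. So $\bar EE^{q_0}$ is the function field of a curve $C^*$ over $\bar E$, a twisted copy of $C$. A point $\psi\in\P^n(\bar EE^{q_0})$ is a morphism on $C^*$, and (\ref{eq4}) becomes
\begin{equation}\label{eq5}
\hgt\psi=\tfrac12\lambda\kappa\deg\psi+o(\kappa).
\end{equation}

Let $y$ be the generic point of $Y$, and $(y_l)$ a separating transcendence basis of $E/k$. For $f\in E$ and finite $i$, the function $f^{[i]}$ is also the Hasse derivative of $f$ on $C$, so it lies in $ED$. The tangent direction of $C$ at $y$ is $\tau=(y_l')\in\P(T_yY)$. Its height is at most $\kappa+O(q)$. By (\ref{eq5}), as a morphism on $C^*$,
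\begin{equation}\label{eq6}
\deg\tau\le2/\lambda\le2 .
\end{equation}

A $k$-derivation $\delta:D\to\bar K$ acts on the coefficients of the relations over $D$. The rule $\Phi\mapsto\delta\Phi \bmod\gp$ defines a rational normal vector field $\bN(\delta)$ along $C$ in $Y$. The map $\bN$ is injective, as one sees from the relations of minimal support. Let $\partial$ be the derivation of $K^{q_0}$ given by $\partial(a^{q_0})=(a')^{q_0}$. Its kernel is $K^r$, which contains $\phi(E)$.

\begin{claim}\label{cl4}
The derivation $\partial$ does not vanish on $D$.
\end{claim}
\begin{proof}
Otherwise $D\subseteq E^r$, and $\partial$ sends relations to relations. Let $\sum a_i^rf_i=0$ with $a_i,f_i\in E$. By Claim \ref{cl3}, $\sum a_i^r\phi(f_i)=0$, that is, $\sum\tilde f_i^{\,q_0}a_i=0$. This is again a relation. Apply $\partial$ to it and raise the result to the $r$th power. We get $\sum a_i^r\phi(f_i')=0$.

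So $\phi(\tau)$ is the tangent direction of $C$ at $p$, which means that $\phi(f')=\sigma(f')$ for all $f\in E$. The right side has degree $O(r^4)$, so $f'\in E$. Now $f'$ and $f+xf'$ are squares in $K$, hence in $E$. Thus $E=E^2+xE^2$, contrary to $\dim Y\ge2$.
\end{proof}

\begin{claim}\label{cl5}
\begin{enumerate}
\item We have $\lambda=1$, and $C$ is rational. Let $\xi$ be a coordinate on $C$. Then $\partial|_D$ is proportional to $\delta_1+\xi(p)\delta_0$, where $\delta_0,\delta_1:D\to\Omega$ are derivations with $\nu:=\bN(\delta_0)\ne0$ and $\bN(\delta_1)=\xi\nu$.
\item We have $\dim Y=3$, and $\tau$ embeds $C^*$ as a smooth conic in $\P(T_yY)$. The tangent line to this conic at $\tau$ is spanned by $\tau$ and $\nu$.
\item Let the derivation $\bn:E\to\bar E$ represent the nucleus of the conic, that is, the common point of its tangent lines. The relations among functions killed by $\bn$ are spanned by relations with coefficients in $E^r$.
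\item The extension $ED/E$ is regular, and $ED=E(\tau)$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Write $(y_l')^r=g_l(p)$ with $g_l\in\Omega(C)$. The morphism $(g_l)$ has the same degree as $\tau$. Let $\Phi=\sum a_i^{q_0}\otimes f_i$ be a relation over $D$. By the chain rule, the function $(\partial\Phi)^2$ on $C_{\bar K}$ equals $\Psi(p,\cdot)$, where
$$
\Psi(z,z')=\sum_lg_l(z)\,m_l(z')^2,\qquad m_l=\sum_i\Bigl(\frac{\partial a_i}{\partial y_l}\Bigr)^{q_0}f_i\in\Omega(C).
$$
Applying $\partial$ to $\sum a_i^{q_0}\phi(f_i)=0$ shows that $\Psi(p,p)=0$. So $\Psi$ vanishes on the diagonal of $C\times C$. The multiplicity is even, because the derivative of $\Psi$ in $z'$ is zero.

By Claim \ref{cl4}, $\Psi\ne0$ for some $\Phi$. Then for general $z'$ the linear system of $(g_l)$ has a member containing $2z'$. By (\ref{eq6}), $\deg\tau=2$ and $\lambda=1$. Moreover the divisors $2z'$ are all linearly equivalent, so $C$ is rational.

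Up to a common factor, the $g_l$ are now polynomials of degree at most two in $\xi$. So each $\Psi$ is this factor times $(\xi(z)+\xi(z'))^2m_\Phi(z')^2$, with $m_\Phi\in\Omega(C)$. Hence $\bN(\partial)$ is proportional to $(\xi+\xi(p))\nu$, with $\nu\ne0$ defined over $\Omega$. Since $\bN$ is injective and defined over $\Omega$, and $\xi(p)\notin\Omega$, assertion (1) follows.

(2) A relation $\Phi=\sum a_i\otimes f_i$ over $D$ gives $\sum a_i\sigma(f_i')=0$. Hence
$$
\sum a_i\,\partial\sigma(f_i')=\sum\partial(a_i)\,\sigma(f_i')=\frac{d(\partial\Phi)}{dx}(p).
$$
By (1), $\partial\sigma(\tau)$ is therefore a non-zero multiple of $\nu(p)$ modulo $\sigma(\tau)$. An extension of $\sigma$ identifies the function field of $C^*$ with $\overline{E^q}E^{q_0}$, and $\partial$ defines a derivation of this field over $\overline{E^q}$. Thus $\tau$ is separable on $C^*$, and its tangent line is as stated.

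Put $E_0=D^{1/q_0}\subseteq E$. By (1), the $r$th powers of the $f'$ with $f\in E_0$ span the pencil $\langle1,\xi(p)^2\rangle$, up to a common factor. So the linear system of $\tau$ has degree two, is separable, and contains the inseparable pencil. It is therefore complete. This proves (2), and it also shows that $\bn$ kills $E_0$.

(3) By (2), $\nu$ is proportional to $\bn$ modulo $\tau$. Let $\Phi$ be a relation over $D$ among functions killed by $\bn$. Then $\nu$ kills $\Phi$, so $\partial\Phi$ is again a relation. If $\Phi$ is normalized and has minimal support, this forces $\partial\Phi=0$.

(4) By (3), $E^rE_0/E^r$ is regular. Since $\phi(E_0)=E_0^q$, we have $\sigma(E^rE_0)=(ED)^r$. So $ED/E$ is regular. Finally $E(\tau)\subseteq ED\subseteq\bar EE^{q_0}=\bar E(\tau)$, whence $ED=E(\tau)$.
\end{proof}

\begin{claim}\label{cl6}
Let $x\in E$ be any separating element, $f\in E$, and $i\ge1$ finite. The function $f^{[i]}$ on $C^*$ has poles only where the linear form $dx$ vanishes on $\tau$.
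\end{claim}
\begin{proof}
Put $n=2i-1$. By inversion of power series, $f^{[i]}(dx)^n$ is locally a universal polynomial in the Hasse derivatives of $x$ and $f$ with respect to a local parameter on $X$. So it is a section of $\omega^n$ with $O(q)$ poles. The same holds for the $(dy_l)^n$. The point having all these sections as coordinates has height at most $n\kappa+O(q)$. By (\ref{eq5}) it has degree at most $2n$ on $C^*$. But the $(dy_l)^n$ alone generate the line bundle $\tau^*\cO(n)$, of degree $2n$. Hence $f^{[i]}(dx)^n$ is a regular section of $\tau^*\cO(n)$.
\end{proof}

\noindent{\bf \S4. The divisor $\cB$.} By Claim \ref{cl5}, $D$ is the function field of a smooth threefold $T$, and $\Omega=\bar D$. The field $ED$ is the function field of a fourfold fibred over both $Y$ and $T$. We call the fibres over $T$ {\it lines}, and the fibres over $Y$ {\it pencils}. The generic line is $C$ and the generic pencil is $C^*$.

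The line through a general point $z$ maps to a curve in $Y$ with tangent direction $\tau(z)$. The pencil through $z$ maps to a curve in $T$ with tangent direction
$$
\tau^*(z)=\delta_1+\xi(z)\delta_0 ,
$$
because $\partial$ is tangent to the pencil at the generic point $p$. After shrinking $Y$ and $T$, the maps $\tau$ and $\tau^*$ give two models of the fourfold: a smooth conic bundle $Z_Y\to Y$ and a $\P^1$-bundle $Z_T\to T$. Let $Z$ be a common dense open subset.

Thus a general $z$ determines a smooth formal arc in $Y$ and another in $T$. The Taylor coefficients of the first are the $f^{[i]}$. By Claim \ref{cl6}, with $x$ varying, these arcs extend to a family of smooth arcs parametrized by {\it all} points of the generic pencil. At $p$, the Taylor coefficients of the second arc are the $(f^{[i]})^{q_0}$ with $x,f\in E_0$. By Claim \ref{cl6}, transported from $C^*$ to $C$, they have poles only where $d(x^{q_0})$ vanishes on $\tau^*$. So these arcs extend in the same way to all points of the generic line.

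Let $\cB\subseteq Y\times Y$ be the closure of the image of $Z\times_TZ$. It is irreducible and symmetric. Its general fibre $\Sigma_y$ is irreducible, being swept out by the lines that meet the pencil over $y$. Let $\cK\subseteq Z_T\times Z_T$ be the closure of the inverse image of $\cB$ in $Z\times Z$. It is integral.

\begin{claim}\label{cl7}
The geometric generic fibre of $\cK\to T\times T$ is reduced, and it is a non-empty union of graphs of isomorphisms between the two lines. In particular $\cB$ is a divisor.
\end{claim}
\begin{proof}
Let $\cG=Z\times_YZ\times_TZ\times_YZ$, with points $(z_0,z_1,z_2,z_3)$. It is smooth and irreducible of dimension $7$, and it dominates $\cK$ by $(z_0,z_3)$. We study a special fibre of $\cG\to T\times T$.

Extend the ground field. Take a generic $y\in Y$ and two independent generic points $a,b$ of its pencil $C_y$. Let $C_a$, $C_b$ be the lines through $a$, $b$. The fibre over $(C_a,C_b)$ contains the points
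$$
(z,z,a,b),\ z\in C_a;\qquad(a,z,z,b),\ z\in C_y;\qquad(a,b,z,z),\ z\in C_b ,
$$
provided that $z\in Z$. They form a chain $\Xi$ of three projective lines, with finitely many smooth points missing.

The arcs fill in the missing points. Formally near the middle component, a point of $\cG$ consists of $z_0$, a point $z_1$ in the same pencil, a point on the arc of $z_1$ in $Y$, and $z_3$ above that point. This description makes sense for $z_1\in Z_Y$ near any point of $C_y$. Formally near the first component, a point of $\cG$ consists of $z_0$, a point on the arc of $z_0$ in $T$, $z_2$ above that point, and $z_3$ in the pencil of $z_2$. This makes sense for $z_0\in Z_T$ near any point of $C_a$. The third component is symmetric to the first. Hence the completion of $\cG$ along $\Xi\cap\cG$ extends to a smooth formal scheme $\mathfrak G$ of dimension $7$, supported on all of $\Xi$, with a map to $Z_T\times Z_T$.

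We check that the fibre of $\mathfrak G$ over $(C_a,C_b)$ is the reduced curve $\Xi$.

At $(a,z,z,b)$ with $z\ne a,b$, a tangent vector to the fibre gives a linear relation among $\tau(a)$, $\tau(z)$ and $\tau(b)$. Three distinct points of a conic are independent. So the vector is tangent to $\Xi$.

At $(z,z,a,b)$ with $z\ne a$, a tangent vector to the fibre displaces the middle line by some $\mu\tau^*(z)$. By Claim \ref{cl5}(1), the resulting normal displacement at $a$ is a non-zero multiple of $\mu\nu(a)$. It must equal, modulo $\tau(a)$, the displacement $\beta\tau(b)$ of $z_3$. But $\tau(b)$ is not on the tangent line to the conic at $\tau(a)$. By Claim \ref{cl5}(2) we get $\mu=\beta=0$, and again the vector is tangent to $\Xi$.

At $(a,a,a,b)$, choose formal coordinates on $Y$ in which $C_a$ and $C_b$ are the first two axes. Let $\alpha$ and $\beta$ be the positions of $z_0\in C_a$ and $z_3\in C_b$. Let $\zeta$ be the position of $z_1$ in the pencil of $z_0$, with $\zeta=0$ when $z_1=z_0$, and let $\mu$ be the parameter on its arc. The fibre is given by three equations, one for each coordinate of $Y$. The first two determine $\alpha$ and $\beta$. The third vanishes on $\zeta=0$ and on $\mu=0$. Its coefficient of $\zeta\mu$ is not zero, again because $\tau(b)$ is not on the tangent line at $\tau(a)$. So the fibre is $\zeta\mu=0$. The remaining points follow by symmetry.

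Therefore $\mathfrak G$ is a proper flat formal curve over the completed local ring of $T\times T$. By Grothendieck's existence theorem \cite[5.4.1, 5.4.5]{ega}, it is algebraizable, together with its map to $Z_T\times Z_T$. The resulting scheme is regular and connected, hence integral, and so it maps into $\cK$. Its generic fibre has degree one over each of the two lines, since this is true of $\Xi$.

So the generic fibre of $\cK$ contains the graph of an isomorphism. As $\cK$ is irreducible, all components of the geometric generic fibre are such graphs. This fibre is reduced because $\cG\to T\times T$ is generically smooth.
\end{proof}

\noindent{\bf \S5. Proof of Theorem \ref{thm1}.} Let $\hat X\to X$ be a separable cover of curves over $\fq$, of finite degree $n$. Call it {\it admissible} if $\hat N\sim nN$ and $\hat\kappa\sim n\kappa$. Equivalently, all but $o(N)$ rational points split completely, and the different has degree $o(\kappa)$. Compositions and Galois closures of admissible covers are admissible.

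By Lemma \ref{lem1} applied to $\hat X$, we have $n\le q^2/N+o(1)$. An admissible cover of largest degree is therefore Galois, and has no admissible cover of degree greater than one. It also satisfies the conclusions of Lemmas \ref{lem1} and \ref{lem4}. We replace $X$ by this cover. It is enough to prove that $X\cong\cS$, for then the original curves were not counterexamples.

\begin{claim}\label{cl8}
There is only one graph in Claim \ref{cl7}.
\end{claim}
\begin{proof}
Fix a general line $C_0\cong\P^1$ over $k$, and let $y$ be the generic point of $Y$. The points $\theta\in C_0(\bar E)$ with $(\theta,y)\in\cB$ are the values of the isomorphisms $C\to C_0$ of Claim \ref{cl7} at the generic point. So they are separable over $E$ and lie in $\bar DE$. They are conjugate over $E$, since the general fibre of $\cB\to Y$ is irreducible. Let $\hat E$ be the Galois extension of $E$ which they generate. We must show that $\hat E=E$.

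As $E$ is algebraically closed in $K$, the field $\hat K=K\otimes_E\hat E$ defines a cover $\hat X\to X$ of degree $[\hat E:E]$. The discriminant of a primitive element $\eta$ of $\hat E/E$ lies in $E$. So the different has degree $O(q)$, and $\eta$ separates the points in all but $O(q)$ fibres.

Since $\hat ED\subseteq\bar DE$ is a constant field extension of $ED/D$, we can write $\eta=\sum\gamma_ie_i$ with $\gamma_i\in\bar D\cap\hat K$ and $e_i\in ED$. Then
$$
\sigma(\eta)=\sum\gamma_i\,\sigma(e_i)\in\hat K .
$$
Thus $\phi\otimes\sigma$ defines a lifting $\hat F$ of $F$ to $\hat X$, which is purely inseparable of degree $q$. By Galois descent along $f\mapsto(f\circ\hat F)^{1/q}$, it is the Frobenius morphism of an $\fq$-form of the cover.

Write $e_i$ as a rational expression in elements of $D$ and $E$. These have degree $O(r^3)$, and $\sigma(f)=f$ at the rational points for each of them. So $\sigma(e_i)=e_i$ at all but $O(r^3)$ rational points. The $\gamma_i$ have $O(r^3)$ poles. Hence $\hat F$ fixes every point above all but $O(r^3)$ rational points. The cover is admissible, and so it is trivial.
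\end{proof}

Let $\bar Y$ be a normal projective model of $Y$, and view the $\Sigma_y$ as Weil divisors on $\bar Y$. Since lines are rational, the linear equivalence class of $\Sigma_y$ is constant along a generic line. Two generic lines are joined by a generic point of $\cG$. So all general $\Sigma_y$ are linearly equivalent to one divisor $\Sigma$. Thus $\Sigma_y$ is the divisor of $B(y,\cdot)$ for some $B\in E\otimes H^0(\bar Y,\Sigma)$. We get a rational map
$$
v:Y\dashrightarrow|\Sigma|,\qquad y\mapsto\Sigma_y .
$$
For generic $y_0$, the hyperplane of divisors through $y_0$ cuts out one moving point on $C$, by Claim \ref{cl8}. So $v$ has degree one on $C$.

On $X\times X$ the function $B$ defines, apart from fibres, a symmetric effective divisor $A^+$ without fibre components. Its fibres $A^+_P$ are linearly equivalent, of degree $e$ say, and the restriction of $v$ to $X$ is $P\mapsto A^+_P$. As $y$ and $\phi(y)$ both lie on $C$, we have $A^+\ge\Gamma+\Gamma'$ and $e>q$. By (\ref{eq4}), $qe\sim N$. With Lemma \ref{lem1} this gives
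$$
e\sim q,\qquad N\sim q^2 .
$$

\begin{claim}\label{cl9}
Let $A^*\ge\Gamma'$ be a symmetric divisor on $X\times X$ without fibre components. Suppose that its fibres are linearly equivalent, of degree $e^*\sim q$. Then $P\mapsto A^*_P$ is an embedding, and $N+\kappa=(q-1)e^*$.
\end{claim}
\begin{proof}
Call this map $w$. It has degree $e^*$. It is injective, since $F^{-1}P$ is the only point of $A^*_P$ of multiplicity at least $q$. Take the logarithmic derivative, with respect to $P$, of an equation of $A^*$. At $F^{-1}P$ the component $\Gamma'$ contributes a pole of order $q$, and the rest of $A^*$ a pole of order $o(q)$. So $w$ is an immersion.

The section $w\wedge dw\wedge F^*w$ has its coordinates in a line bundle of degree $(q+2)e^*+\kappa<2N$. It vanishes doubly at each rational point, so it is zero. We conclude as in \cite{hv}. The ratio of $w\wedge F^*w$ to $w\wedge dw$ is a section of a line bundle of degree $(q-1)e^*-\kappa$. Its zeros are the rational points, and they are simple.
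\end{proof}

In particular $v$ embeds $X$, and
\begin{equation}\label{eq7}
N+\kappa=(q-1)e .
\end{equation}
We get a second equation by applying Claim \ref{cl9} to the tangent lines of $v(X)$.

Let $(y,y')$ be generic in $\cB$. The tangent space of $\Sigma_{y'}$ at $y$ contains $\tau$, and also the normal field $(\xi+\xi(y'))\nu$ obtained by turning the line about $y'$. So it contains $\bn$. Hence the section $(\bn B)(y,\cdot)$ vanishes on $\Sigma_y$, and is proportional to $B(y,\cdot)$. In other words $\bn$ kills the ratios of the coordinates of $v$.

By Claim \ref{cl5}(3), the line $v(C)$ is defined over $K^r$. It is the generic tangent line of $v(X)$. So the Pl\"ucker map $v\wedge dv$, of degree $2e+\kappa$, is the $r$th power of a map of degree $(2e+\kappa)/r\sim q$.

Now view $B$ as a section on $X\times X$ with divisor $A^+$, and let subscripts denote derivatives. The section $BB_{PQ}-B_PB_Q$ is bilinear in $(v\wedge dv)(P)$ and $(v\wedge dv)(Q)$. It vanishes on $\Gamma'$, because $B$ and $B_Q$ do. It vanishes on no fibre $\{P\}\times X$. Otherwise the non-constant function $(B_P/B)(P,\cdot)$, of degree at most $e$, would be a square, against (\ref{eq2}). So its divisor is $rA^*$, with $A^*$ as in Claim \ref{cl9} and $e^*=(2e+\kappa)/r$. Comparing with (\ref{eq7}) we get $e^*=e$, that is,
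$$
\kappa=(r-2)e,\qquad N=(q-r+1)e=q_0\kappa+e .
$$

Let $a$ be the multiplicity of $\Delta$ in $A^+$. Then $2e=A^+\cdot\Delta\ge2N-a\kappa$, so $a\ge r$ and $e\ge q+1+r=d$. Now (\ref{eq1}) gives
$$
(q-r+1)e=N\le N_2\le q^2+1=(q-r+1)d .
$$
Thus $e=d$, so that $g=q_0(q-1)$ and $N=q^2+1$. By (T), $X$ is $\fq$-isomorphic to $\cS$. This proves Theorem \ref{thm1}.

\begin{remarks*}
(1) The proof does not give an explicit value of $q(c)$.

(2) The full strength of hypothesis (2) was used only in Claim \ref{cl1}. We have not proved that it can be relaxed to $\#X(\fq)\ge(1-\epsilon)2q_0g$ with $\epsilon=\epsilon(c)>0$. For this it would suffice to prove Lemma \ref{lem4} under the hypotheses of Lemma \ref{lem1}.
\end{remarks*}

\noindent{\bf \S6. Proof of Theorem \ref{thm2}.} Part (2) follows at once from Theorem \ref{thm1}, because every quotient of genus $g$ has $q+1+2q_0g$ rational points.

The quotient of $\cS$ by a group of $2^v$ translations $y\mapsto y+b$, $b\in\fq$, has genus $q_0(q/2^v-1)$ \cite[Thm.~1.2(i)]{gkt}. It therefore has $q^2/2^v+1$ rational points. This gives (3), and for $v=1$ it gives the last assertion of (1).

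Finally, for large $q$ a curve as in (1) is of the form $\cS/H$, by Theorem \ref{thm1} with $c=6$. The involutions of $Sz(q)$ are conjugate, so $|H|=2$ gives $g=q_0(q-2)/2$. If $|H|\ge3$, the Hurwitz formula gives $3(g-1)\le q_0(q-1)-1$, and $g$ is smaller still. Hence $H=1$.

\begin{thebibliography}{OSWW}
\bibitem[AHM]{ahm} Y. Aubry, F. Herbaut and J. Monaldi, {\it Maximal curves with respect to quadratic extensions over finite fields}, arXiv:2506.08603.
\bibitem[EGA]{ega} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES {\bf 11} (1961).
\bibitem[FT]{ft} R. Fuhrmann and F. Torres, {\it On Weierstrass points and optimal curves}, Rend. Circ. Mat. Palermo Suppl. {\bf 51} (1998), 25--46.
\bibitem[GKT]{gkt} M. Giulietti, G. Korchm\'aros and F. Torres, {\it Quotient curves of the Deligne-Lusztig curve of Suzuki type}, arXiv:math/0206311.
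\bibitem[GL]{gl} M. Green and R. Lazarsfeld, {\it Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.
\bibitem[HS]{hs} J.P. Hansen and H. Stichtenoth, {\it Group codes on certain algebraic curves with many rational points}, Appl. Algebra Engrg. Comm. Comput. {\bf 1} (1990), 67--77.
\bibitem[HV]{hv} A. Hefez and J.F. Voloch, {\it Frobenius non classical curves}, Arch. Math. {\bf 54} (1990), 263--273.
\bibitem[I]{ih} Y. Ihara, {\it Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo {\bf 28} (1981), 721--724.
\bibitem[MW]{mw} L. Ma and Y. Wang, {\it Maximal curves of large genus or with many automorphisms}, arXiv:2612.22937.
\bibitem[OSWW]{osww} G. Occhetta, L.E. Sol\'a Conde, K. Watanabe and J.A. Wi\'sniewski, {\it Fano manifolds whose elementary contractions are smooth $\P^1$-fibrations: a geometric characterization of flag varieties}, Ann. Sc. Norm. Super. Pisa {\bf 17} (2017), 573--607.
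\bibitem[Se]{se} J.-P. Serre, {\it Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris {\bf 296} (1983), 397--402.
\bibitem[SV]{sv} K.-O. St\"ohr and J.F. Voloch, {\it Weierstrass points and curves over finite fields}, Proc. London Math. Soc. {\bf 52} (1986), 1--19.
\bibitem[Ta]{ta} S. Tafazolian, {\it A characterization of the Ree curve}, arXiv:2610.00189.
\bibitem[To]{to} F. Torres, {\it The Deligne-Lusztig curve associated to the Suzuki group}, arXiv:alg-geom/9706012.
\end{thebibliography}
\end{document}
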